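\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Ex}[Thm]{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\M}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\newcommand{\tz}{\widetilde z}

\begin{document}

\title[Recovering a mapping from its Segre projection]{Recovering a holomorphic mapping from its projection on a Segre variety: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Baouendi, Ebenfelt and Rothschild proved that a holomorphic germ which maps a real-analytic generic submanifold of finite type into a second generic submanifold can be recovered, by a universal formula, from its projection on the Segre variety of the target. A short proof of their theorem is given, starting from the definition of finite type and using only the rank theorem and the ordinary implicit function theorem. Their characterization of the germs that occur as projections is obtained from the same construction.
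\end{abstract}

\maketitle

\section{Introduction and main results}

In this paper, we give a short, self-contained proof of the main theorem of Baouendi, Ebenfelt and Rothschild \cite{BER06}, which expresses a holomorphic mapping between generic submanifolds through its projection on a Segre variety (Theorem \ref{T:main}). The proof consists of two lemmas and one application of the implicit function theorem. It needs no normal coordinates, no singular implicit function theorem and no orbit theorem, and it quotes no result on Segre sets. We then deduce the criterion of \cite{BER06} for a germ to be such a projection (Theorem \ref{T:crit}).

For a holomorphic mapping $f$, we write $\bar f(\zeta):=\overline{f(\bar\zeta)}$. Throughout, $M\subset\C^N$ is a real-analytic generic submanifold of codimension $d$ containing $0$, and $n:=N-d$. Near the origin, $M=\{\rho(Z,\bar Z)=0\}$, where $\rho$ is holomorphic with values in $\C^d$, the matrix $\partial\rho/\partial Z$ has rank $d$, and
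\begin{equation}\label{e:real}
\rho(Z,\zeta)=\bar\rho(\zeta,Z).
\end{equation}
One says that $M$ is of \emph{finite type} at $0$ if its tangent $(1,0)$ and $(0,1)$ vector fields, together with their iterated brackets, span $\C T_0M$. The \emph{Segre variety} of $M$ at $0$ is the $n$-dimensional complex manifold $\Sigma_0:=\{\rho(Z,0)=0\}$.

We call a germ of a holomorphic submersion $(\C^N,0)\to(\Sigma_0,0)$ \emph{admissible} for $M$ if its fiber over $0$ is transversal to $\Sigma_0$. We identify $(\Sigma_0,0)$ with $(\C^n,0)$ by a fixed chart, so that $\bar f$ makes sense for mappings $f$ into $\Sigma_0$. Primes denote the same objects for a second real-analytic generic submanifold $M'\subset\C^{N'}$ through $0$, whose dimension and codimension are arbitrary. Finally, $\D$ is the unit disk and $\D^*:=\D\setminus\{0\}$.

\begin{Thm}[{\cite[Theorem 1.1]{BER06}}]\label{T:main}
Assume that $M$ is of finite type at $0$. There are holomorphic germs
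$$
g_1^\lambda,\dots,g_d^\lambda,\ h_1^\lambda,\dots,h_{d+1}^\lambda\colon(\C^N,0)\to\C^N,\qquad\lambda\in\D^*,
$$
which are holomorphic in $\lambda$, whose values at $0$ tend to $0$ with $\lambda$, and which have the following property. To each $M'$ and each $\tz$ admissible for $M'$ there corresponds a holomorphic germ $\Phi\colon((\Sigma_0')^{2(d+1)},0)\to(\C^{N'},0)$ such that every holomorphic germ $H\colon(\C^N,0)\to(\C^{N'},0)$ with $H(M)\subset M'$ is given in terms of $F:=\tz\circ H$ by
\begin{equation}\label{e:main}
H=\Phi\big(\bar F\circ h_1^\lambda,\,F\circ g_1^\lambda,\dots,\bar F\circ h_d^\lambda,\,F\circ g_d^\lambda,\,\bar F\circ h_{d+1}^\lambda,\,F\big)
\end{equation}
whenever $\lambda\in\D^*$ is small enough. In particular, $F$ determines $H$.
\end{Thm}

\begin{Rem}\label{R:form}
We also recover \cite[Remark 1.2]{BER06}, which is used there for finite jet determination. For some integer $l\ge0$, each of the germs $g_j^\lambda$, $h_j^\lambda$ has the form $f(Z/\lambda^l,\lambda)$, with $f$ holomorphic near $\{0\}\times\D$ and $f(0,0)=0$.
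\end{Rem}

\begin{Thm}[{cf.\ \cite[Theorem 1.6]{BER06}}]\label{T:crit}
Assume that $M$ is of finite type at $0$. There are a connected open set $\Omega\subset\C^N\times\C^{2(d+1)n-N}$ and holomorphic mappings $A_1,\dots,A_d,B_1,\dots,B_{d+1}\colon\Omega\to\C^N$ with the following properties.
\begin{enumerate}
\item[(i)] The slice $\Omega_0:=\{\xi:(0,\xi)\in\Omega\}$ has $0$ in its closure, and $A_j(0,\xi)$, $B_j(0,\xi)$ tend to $0$ as $\xi\to0$ in $\Omega_0$.
\item[(ii)] To each $M'$ and each admissible $\tz$ there corresponds a holomorphic germ $\Psi\colon((\Sigma_0')^{2(d+1)},0)\to(\C^{d'},0)$ such that a holomorphic germ $F\colon(\C^N,0)\to(\Sigma'_0,0)$ equals $\tz\circ H$, for a (necessarily unique) $H$ as in Theorem $\ref{T:main}$, if and only if
\begin{equation}\label{e:crit}
\frac{\partial}{\partial\xi}\,\Psi\big(\bar F\circ B_1,\,F\circ A_1,\dots,F\circ A_d,\,\bar F\circ B_{d+1},\,F(Z)\big)\equiv0
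\end{equation}
near $(0,\xi)$ for all small $\xi\in\Omega_0$.
\end{enumerate}
\end{Thm}

In the statement in \cite{BER06}, $\Psi$ is chosen before $\tz$. The $\Psi$ constructed there does depend on $\tz$, and Example \ref{E:sphere} shows that this cannot be avoided.

The proof of Theorem \ref{T:main} in \cite{BER06} constructs normal coordinates adapted to $\tz$ and then inverts the iterated Segre mapping of order $2(d+1)$. The inversion uses two results of \cite{BER99}: Lemma 4.1.3, on the rank of that mapping at symmetric points, which rests on the finite type criterion for Segre sets, and Proposition 4.1.18, an implicit function theorem with singularities. The same pair of tools is used in later work such as \cite{MZ21}. Here we take $\tz$ itself as the parameter on the Segre varieties of $M'$, which removes the normal coordinates. The inversion is replaced by making two chains of length $d+1$, one from $0$ and one from $Z$, meet at their far ends. The only rank statement that this requires follows from a dimension count.

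Each of these ideas has antecedents. The iterated Segre mappings and the statement of Lemma \ref{L:rank} are due to Baouendi, Ebenfelt and Rothschild \cite{BER96}, who gave a treatment without special coordinates, through a formal Nagano theorem, in \cite{BER03}. Our proof of that lemma adapts the dimension-raising argument of control theory (Krener \cite{K74}). It is closest to the work of Merker \cite{M99}, who derived the criterion from flows along the two foliations of the complexification and from Sussmann's theory of orbits \cite{S73}. Our chains are the points of Zaitsev's iterated complexifications, and the device of going out $d+1$ steps and coming back is his \cite{Z97}; see also \cite{M99}. In normal coordinates, the identity \eqref{e:lift} below and the resulting uniqueness of $H$ are found in Ebenfelt and Rothschild \cite[Section 2]{ER06}. What is offered here is a shorter route to the theorem of \cite{BER06}.

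Theorem \ref{T:main} is proved in Sections \ref{s:chains} and \ref{s:proof}. Section \ref{s:more}, which is not needed for it, treats Remark \ref{R:form} and Theorem \ref{T:crit}.

\section{Segre chains}\label{s:chains}

All points are taken close to the origin. The complexification $\M:=\{(Z,\zeta):\rho(Z,\zeta)=0\}$ is a complex manifold of dimension $N+n$, in which $Z\mapsto(Z,\bar Z)$ embeds $M$ as a maximally totally real submanifold. A sequence $p_0,\dots,p_k$ in $\C^N$ is a \emph{chain} for $M$ if
$$
(p_i,p_j)\in\M\quad\text{whenever $i$ is even and $|i-j|=1$.}
$$
Fix a germ $z$ admissible for $M$; for instance, $n$ suitable coordinates of $Z$ will do. The \emph{parameter} of a chain is
$$
t=(t_1,\dots,t_k):=\big(\bar z(p_1),\,z(p_2),\,\bar z(p_3),\dots\big)\in(\C^n)^k.
$$

\begin{Lem}\label{L:chain}
For small $p$ and $t$, there is exactly one chain near $0$ that starts at $p$ and has parameter $t$. Its $j$th point $v_j(p,t)$ is a holomorphic function of $(p,t_1,\dots,t_j)$, and $v_j(0,0)=0$.
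\end{Lem}

\begin{proof}
Admissibility says that $Z\mapsto(\rho(Z,0),z(Z))$ has invertible differential at $0$. By the implicit function theorem, the system $\rho(Z,\zeta)=0$, $z(Z)=\tau$ has a unique small solution $Z=\gamma(\tau,\zeta)$, and $\gamma$ is holomorphic. By \eqref{e:real}, the system $\rho(Z,\zeta)=0$, $\bar z(\zeta)=\tau$ then has the unique small solution $\zeta=\bar\gamma(\tau,Z)$. So the chain is given by $v_0=p$ and
$$
v_j=\bar\gamma(t_j,v_{j-1})\quad(j\text{ odd}),\qquad v_j=\gamma(t_j,v_{j-1})\quad(j\text{ even}).\qedhere
$$
\end{proof}

Note that $(\tau,\zeta)\mapsto(\gamma(\tau,\zeta),\zeta)$ is a chart of $\M$.

\begin{Lem}\label{L:rank}
If $M$ is of finite type at $0$, then $t\mapsto v_j(0,t)$ has generic rank $N$ for $j\ge d+1$.
\end{Lem}

\begin{proof}
Let $E^{1,0}:=\ker d\zeta$ and $E^{0,1}:=\ker dZ$, two subbundles of $T\M$ of rank $n$. Setting $\zeta=\bar Z$ identifies $T_0\M$ with $\C T_0M$, respects brackets, and turns holomorphic frames of these bundles into frames for the $(1,0)$ and $(0,1)$ vector fields on $M$. By finite type, the two frames and their iterated brackets span $T\M$ at $0$, and hence near $0$. Consequently, \emph{a complex submanifold of $\M$ near $0$ that is everywhere tangent to both $E^{1,0}$ and $E^{0,1}$ has dimension $N+n$.}

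Let $r_j$ be the generic (that is, maximal) rank of $v_j(0,\cdot)$. Since $r_1=n=N-d$, it suffices to show that $r_{j+1}\ge r_j$, with equality only if $r_j=N$. We take $j$ odd; for even $j$, exchange the roles of $Z$ and $\zeta$.

By the rank theorem, near a point of maximal rank $v_j(0,\cdot)$ is a submersion onto a submanifold $S\subset\C^N$ of dimension $r_j$. Hence $(v_{j+1},v_j)$ is there a submersion onto
$$
\cS:=\{(\gamma(\tau,\zeta),\zeta):\zeta\in S,\ \tau\text{ small}\},
$$
a submanifold of $\M$ of dimension $r_j+n$ which is tangent to $E^{1,0}$. At a point lying over $x\in\cS$, the rank of $v_{j+1}$ equals that of the projection $Z|_{\cS}$ at $x$, namely
$$
r_j+n-\dim\big(T_x\cS\cap E^{0,1}_x\big)\ \ge\ r_j.
$$
Thus $r_{j+1}\ge r_j$. If equality holds, then $E^{0,1}_x\subset T_x\cS$ for every $x\in\cS$. In that case $\cS$ is tangent to both bundles, so $r_j+n=N+n$.
\end{proof}

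\section{Proof of Theorem \ref{T:main}}\label{s:proof}

Put $m:=d+1$. We first join $0$ to $Z$ by a chain of length $2m$ that depends holomorphically on $Z$. By Lemma \ref{L:rank}, we can split $\C^{mn}=\C^N\oplus\C^{mn-N}$ into coordinate subspaces so that, with $u$ ranging over the first summand,
$$
\Delta(t):=\det\frac{\partial}{\partial u}\,v_m(0,t+u)\Big|_{u=0}\not\equiv0.
$$
Take a line through $0$ on which $\Delta\not\equiv0$, and on it a vector $a\ne0$ so small that $\Delta(\lambda a)\neq0$ for all $\lambda\in\D^*$. The equation
\begin{equation}\label{e:meet}
v_m(0,\lambda a+u)=v_m(Z,\lambda a)
\end{equation}
holds at $Z=0$, $u=0$, where its Jacobian with respect to $u$ is $\Delta(\lambda a)$. So the implicit function theorem solves it for $u$ near each point of $\{0\}\times\D^*$. By uniqueness, the local solutions form one holomorphic mapping $u(Z,\lambda)$ near $\{0\}\times\D^*$, with $u(0,\lambda)=0$. Set
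\begin{equation}\label{e:join}
p_j:=v_j\big(0,\lambda a+u(Z,\lambda)\big),\qquad p_{2m-j}:=v_j(Z,\lambda a),\qquad0\le j\le m.
\end{equation}
The two definitions of $p_m$ agree by \eqref{e:meet}. Since $j$ and $2m-j$ have the same parity, $p_0,\dots,p_{2m}$ is a chain, and it runs from $p_0=0$ to $p_{2m}=Z$. Define
$$
g_j^\lambda(Z):=p_{2j}\quad(1\le j\le d),\qquad h_j^\lambda(Z):=p_{2j-1}\quad(1\le j\le d+1).
$$
These germs depend only on $M$ and are holomorphic in $(Z,\lambda)$. At $Z=0$ we have $p_j=p_{2m-j}=v_j(0,\lambda a)$, which tends to $0$ with $\lambda$.

Now let $M'$ and $\tz$ be given. Apply Lemma \ref{L:chain} to $M'$, with $\tz$ in the role of $z$, and put
$$
\Phi:=v'_{2m}(0,\cdot).
$$
Suppose that $H(M)\subset M'$. The holomorphic mapping $\rho'(H(Z),\bar H(\zeta))$ vanishes on the maximally totally real submanifold $M$ of $\M$, and hence on $\M$ near $0$. Therefore, if $0,p_1,\dots,p_{2m}$ is any chain for $M$ close enough to $0$, then
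$$
0,\ \bar H(p_1),\ H(p_2),\ \dots,\ \bar H(p_{2m-1}),\ H(p_{2m})
$$
is a chain for $M'$. Its parameter is $(\bar F(p_1),F(p_2),\dots,F(p_{2m}))$, so Lemma \ref{L:chain} gives
\begin{equation}\label{e:lift}
H(p_{2m})=\Phi\big(\bar F(p_1),F(p_2),\dots,\bar F(p_{2m-1}),F(p_{2m})\big).
\end{equation}
If $\lambda$ is small and $Z$ is then close enough to $0$, this applies to the chain \eqref{e:join}, and the result is \eqref{e:main}.\qed

\begin{Ex}\label{E:sphere}
Let $M=M'=\{\operatorname{Im}w=|z|^2\}\subset\C^2$ and $\tz=z$. With $a=(0,1)$, the chain \eqref{e:join} is
$$
0,\quad\Big(\frac{w}{2i\lambda},0\Big),\quad(\lambda,w),\quad(0,w),\quad(z,w),
$$
and $\Phi(t)=(t_4,2i(t_1t_2-t_2t_3+t_3t_4))$. For $H=(F,G)$, formula \eqref{e:main} reads
$$
G(z,w)=2i\,F(\lambda,w)\,\bar F\Big(\frac{w}{2i\lambda},0\Big)+2i\big(F(z,w)-F(\lambda,w)\big)\bar F(0,w).
$$
For $F=z+z^2$ the right-hand side depends on $\lambda$, so this $F$ is not of the form $z\circ H$. It is, however, the projection of the identity under the admissible germ $z+z^2$. Hence $\Psi$ in Theorem \ref{T:crit} has to depend on $\tz$.
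\end{Ex}

\section{Proofs of Remark \ref{R:form} and Theorem \ref{T:crit}}\label{s:more}

We keep the notation of Section \ref{s:proof}.

\begin{proof}[Proof of Remark $\ref{R:form}$]
We use the rescaling that underlies \cite[Proposition 4.1.18]{BER99}. Write \eqref{e:meet} as $J(\lambda)u+R(Z,u,\lambda)=0$, where $R=O(|Z|+|u|^2)$. Let $q$ be the order of $\det J(\lambda)=\Delta(\lambda a)$ at $\lambda=0$. With $u=\lambda^qy$ and $Z=\lambda^{2q}X$, the equation becomes
$$
y+\big[\lambda^qJ(\lambda)^{-1}\big]\big[\lambda^{-2q}R(\lambda^{2q}X,\lambda^qy,\lambda)\big]=0.
$$
Both factors in brackets extend holomorphically across $\lambda=0$, and the second is $O(|X|+|y|^2)$. The implicit function theorem gives a holomorphic solution $y(X,\lambda)$ near $\{0\}\times\D$ with $y(0,\lambda)=0$. By uniqueness, $u=\lambda^qy(Z/\lambda^{2q},\lambda)$, and \eqref{e:join} gives the claim with $l=2q$.
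\end{proof}

\begin{proof}[Proof of Theorem $\ref{T:crit}$]
We free the parameters that were frozen in \eqref{e:meet}. For $\xi=(t,\eta)\in\C^{mn}\times\C^{mn-N}$, consider
$$
v_m(0,t+\eta+u)=v_m(Z,t).
$$
As before, there is a holomorphic solution $u(Z,\xi)$ that vanishes on the connected set
$$
K:=\{Z=0,\ \eta=0,\ 0<|t|<\epsilon,\ \Delta(t)\ne0\}
$$
and is defined in a neighborhood $\Omega$ of $K$. Shrink $\Omega$ so that it is connected and $|u|<|t|$ on it. The points $p_j=v_j(0,t+\eta+u)$ and $p_{2m-j}=v_j(Z,t)$, $0\le j\le m$, form a chain from $0$ to $Z$. We set $A_j:=p_{2j}$ and $B_j:=p_{2j-1}$, and then (i) holds. The parameter of this chain is
$$
s(Z,\xi)=\big(t+\eta+u,\ t_{m-1},\dots,t_1,\ z(Z)\big)\in\C^{2mn}.
$$
The chain determines $Z$, $t$ and $\eta$. Thus $(Z,\xi)\mapsto s$ is an injective holomorphic mapping between spaces of the same dimension, and so it is open.

Complete $\tz$ to local coordinates $(\tz,\widetilde w)$ centered at $0\in\C^{N'}$, and put $\Psi:=\widetilde w\circ\Phi$. Let $F$ be given. Define the \emph{lift} of a small chain $0,p_1,\dots,p_{2m}$ for $M$ to be the chain $0,p'_1,\dots,p'_{2m}$ for $M'$ with parameter $(\bar F(p_1),F(p_2),\dots,F(p_{2m}))$. As functions of the parameter $s$ of the first chain, write $e(s):=p_{2m}$ and $P(s):=p'_{2m}$. Then
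$$
\tz\circ P=F\circ e,\qquad e(s(Z,\xi))=Z.
$$
So \eqref{e:crit} says exactly that $P(s(Z,\xi))$ is locally independent of $\xi$. If $F=\tz\circ H$ with $H(M)\subset M'$, then $P=H\circ e$ by \eqref{e:lift}, and \eqref{e:crit} follows.

Conversely, suppose that \eqref{e:crit} holds near a small point $(0,\xi_0)\in K$. Near that point $P(s(Z,\xi))=H(Z)$ for a holomorphic germ $H$ at $0$. By openness, $P=H\circ e$ near
$$
s_0:=s(0,\xi_0)=(t_1,\dots,t_m,t_{m-1},\dots,t_1,0).
$$
Every point of the segment $[0,s_0]$ is the parameter of a chain that retraces itself back to $0$, so $e=0$ on the segment. Thus $P$ and $H\circ e$ are both defined in a connected neighborhood of the segment, and they agree near $s=0$ by the identity theorem. In particular $H(0)=0$. Since $e$ has generic rank $N$, we also get $\tz\circ H=F$.

The last step follows \cite[Section 3]{BER06}. We now know that $p'_{2m}=H(p_{2m})$ for every small chain from $0$. By \eqref{e:real}, the sequence $0,0,\bar p_1,\dots,\bar p_{2m-1}$ is again such a chain, and its lift is $0,0,\bar p\,'_1,\dots,\bar p\,'_{2m-1}$. Hence $p'_{2m-1}=\bar H(p_{2m-1})$, and therefore
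$$
\rho'\big(H(p_{2m}),\bar H(p_{2m-1})\big)=0.
$$
By Lemma \ref{L:rank}, the pairs $(p_{2m},p_{2m-1})=(\gamma(s_{2m},p_{2m-1}),p_{2m-1})$ fill open subsets of $\M$ arbitrarily close to $0$. So $\rho'(H(Z),\bar H(\zeta))$ vanishes on $\M$ near $0$, and $H(M)\subset M'$. The uniqueness of $H$ is part of Theorem \ref{T:main}.
\end{proof}

\begin{thebibliography}{BER06}

\bibitem[BER96]{BER96} M. S. Baouendi, P. Ebenfelt and L. P. Rothschild, \emph{Algebraicity of holomorphic mappings between real algebraic sets in $\C^n$}, Acta Math. \textbf{177} (1996), 225--273.

\bibitem[BER99]{BER99} M. S. Baouendi, P. Ebenfelt and L. P. Rothschild, \emph{Rational dependence of smooth and analytic CR mappings on their jets}, Math. Ann. \textbf{315} (1999), 205--249.

\bibitem[BER03]{BER03} M. S. Baouendi, P. Ebenfelt and L. P. Rothschild, \emph{Dynamics of the Segre varieties of a real submanifold in complex space}, J. Algebraic Geom. \textbf{12} (2003), 81--106.

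\bibitem[BER06]{BER06} M. S. Baouendi, P. Ebenfelt and L. P. Rothschild, \emph{Projection on Segre varieties and determination of holomorphic mappings between real submanifolds}, arXiv:math/0609677 (2006).

\bibitem[ER06]{ER06} P. Ebenfelt and L. P. Rothschild, \emph{Transversality of CR mappings}, Amer. J. Math. \textbf{128} (2006), 1313--1343.

\bibitem[K74]{K74} A. J. Krener, \emph{A generalization of Chow's theorem and the bang-bang theorem to nonlinear control problems}, SIAM J. Control \textbf{12} (1974), 43--52.

\bibitem[M99]{M99} J. Merker, \emph{Vector field construction of Segre sets}, arXiv:math/9901010 (1999).

\bibitem[MZ21]{MZ21} N. Mir and D. Zaitsev, \emph{Unique jet determination and extension of germs of CR maps into spheres}, Trans. Amer. Math. Soc. \textbf{374} (2021); arXiv:2008.07194.

\bibitem[S73]{S73} H. J. Sussmann, \emph{Orbits of families of vector fields and integrability of distributions}, Trans. Amer. Math. Soc. \textbf{180} (1973), 171--188.

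\bibitem[Z97]{Z97} D. Zaitsev, \emph{Germs of local automorphisms of real-analytic CR structures and analytic dependence on $k$-jets}, Math. Res. Lett. \textbf{4} (1997), 823--842.

\end{thebibliography}

\end{document}
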